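# Springer's representations and nilpotent orbits in graded Lie algebras

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** We work over an algebraically closed field $k$, whose characteristic exponent is denoted by $p$. Let $G$ be a semisimple adjoint group over $k$, with Lie algebra $\mathfrak g$ and Weyl group $W$. Springer's construction attaches an irreducible representation $E_{\mathcal O}$ of $W$ to each nilpotent orbit $\mathcal O\subset\mathfrak g$. Lusztig [L2, 3.2(b)] proved that $\mathcal O\mapsto E_{\mathcal O}$ is a bijection onto a set $\mathcal T^p_W$ defined from the root system and $p$ alone.

Now let $m\ge0$ and let $\theta$ be an action of the group scheme $\mu_m$ on $G$ by automorphisms ($\mu_0=\mathbb G_m$). It defines a grading $\mathfrak g=\bigoplus_{j\in\mathbb Z/m}\mathfrak g_j$. The identity component $K$ of the fixed point group acts on $\mathfrak g_1$. A $K$-orbit in $\mathfrak g_1$ is *nilpotent* if its closure contains $0$, and *conical* if it is stable under $k^*$. Conical orbits are nilpotent. We call $\theta$ *tame* if $m=0$ or $m$ is prime to $p$. Lusztig's case is $m=1$. The case $m=0$ gives the prehomogeneous spaces attached to parabolic subgroups, and $m\ge2$ gives Vinberg's representations.

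This paper extends Lusztig's theorem to every $\theta$ and every $p$. We define a finite set $\mathcal T^p_\theta$ in terms of weights and Weyl group representations, and show that it parametrizes the conical orbits in $\mathfrak g_1$. These are all the nilpotent orbits if $\theta$ is tame or $p$ is good. This condition cannot be removed: each simple $G$ has, for each bad $p$, a $\mathbb Z/p$-grading with infinitely many nilpotent orbits. (See Theorem 3.2.)

The main step strengthens Lusztig's theorem for $\mathfrak g$ itself. From $E_{\mathcal O}$ and $\mathcal T^p_W$ we determine all cocharacters whose degree one space meets $\mathcal O$ (Theorem 2.2). This takes the place of the weighted Dynkin diagram in arbitrary characteristic.

As an application we compare the classifications in odd characteristic and in characteristic $0$ for all gradings (3.3). We also find that $SL_9$ has $108$ nilpotent orbits on $\Lambda^3k^9$ when $p=2$, against $102$ over $\mathbb C$ (3.4). We do not compute the dimension or the closure of an orbit from its parameter.

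**0.2.** Over $\mathbb C$, the nilpotent orbits in $\mathfrak g_1$ were classified by Vinberg [V] by means of carrier subalgebras; the use of maximal tori in 3.5 follows his method. For good characteristic see [Kaw], [Le]. A combinatorial parametrization in characteristic zero or large characteristic is due to Lusztig and Yun [LY]. For tame $\theta$, finiteness of the number of nilpotent orbits follows from [R] and [HS].

In bad characteristic the Hesselink strata, which are unions of orbits, are studied in [CP] and [PT]. Premet and Thomas [PT, 3.3.1] found the case $(E_8,2)$ of our infinite families. Xue [X] obtained the analogue of Lusztig's theorem for $\mathfrak g^*$. Cocharacters for the nilpotent orbits in $\mathfrak g$ are constructed case by case in [LS].

The polynomials in §2 are those of Joseph [Jo] and Hotta [H], with an extra variable as in [DZ]. The convolution technique comes from [CG, Ch. 3], and 2.5(b) is close to Kato's results [Kat] in good characteristic. Lusztig's theorem is used here, not reproved. The tables of [LS] and [KST] are needed only for 3.3(b) and 3.4.

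## 1. Combinatorics

**1.1.** Let $\mathfrak a$ be a $\mathbb Q$-vector space of finite dimension. Let $R\subset\mathfrak a^*$ be a reduced root system, not necessarily spanning, with Weyl group $W$ and positive roots $R^+$. Let $A=\bigoplus A^d$ be the ring of polynomial functions on $\mathfrak a$. For an irreducible representation $E$ of $W$, let $b_E$ be the least $d$ such that $E$ occurs in $A^d$.

Let $\mathcal T^p_W$ be the set defined in [L2, 3.1]. It is built by repeated truncated induction from subsystems whose root lattice has $p$-power index, and it depends only on $R$ and $p$. Each $E\in\mathcal T^p_W$ occurs exactly once in $A^{b_E}$.

Let $\tilde A=A[\hbar]$, with $\hbar$ of degree $1$. For a simple root $\alpha$ and $f\in\tilde A$ put
$$\partial_\alpha f=(f-s_\alpha f)/\alpha,\qquad s_\alpha*f=f-(\alpha-\hbar)\,\partial_\alpha f .$$
This defines an action of $W$, namely its action in the polynomial representation of the graded Hecke algebra [L1]. We always let $W$ act on $\tilde A$ in this way. For $\hbar=0$ we get the usual action on $A$. For $\hbar=1$ we get an action on $A$ which preserves each $A^{\le d}$ and induces the usual one on $A^{\le d}/A^{\le d-1}$. Hence, for $E\in\mathcal T^p_W$, the latter action has a unique submodule $\tilde E\subset A^{\le b_E}$ isomorphic to $E$.

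Let $I_{>d}\subset A$ be the ideal generated by all $\tilde F$ with $F\in\mathcal T^p_W$, $b_F>d$. For $v\in\mathfrak a$ let $\mathfrak m_v\subset A$ be the ideal generated by the (usual) $W$-invariants vanishing at $v$. For $E\in\mathcal T^p_W$ we set
$$\Sigma_E=\{v\in\mathfrak a;\ \tilde E\not\subset\mathfrak m_v+I_{>b_E}\}.$$
This set is $W$-stable, hence independent of $R^+$. It depends on $p$ through $I_{>b_E}$.

**1.2.** As an example let $R$ be of type $G_2$, with simple roots $a$ (short) and $b$ (long) taken as coordinates. Let $E$ be the representation with $b_E=2$. Then $\tilde E$ is spanned by
$$g_1=(a-1)(3a+2b-2),\qquad g_2=(b-1)(2a+b-1).$$
Let $f_s$ (resp. $f_l$) be the product of the $\alpha-1$ over the short (resp. long) positive roots.

If $p\ne3$, then $I_{>2}=(f_s)$ and $\Sigma_E$ is infinite. If $p=3$, then $I_{>2}=(f_s,f_l)$. The curves $f_s=0$, $f_l=0$ meet transversally at $(1,1)$, where $g_1,g_2$ vanish. Their other common points $(0,1)$, $(1,-1)$, $(-1,2)$, $(1,-2)$ lie in one $W$-orbit, and $g_1(-1,2)\ne0$. So for $p=3$ we have $\Sigma_E=W(0,1)$.

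**1.3.** Let $\theta$ be as in 0.1. The group $K$ is reductive. Let $T_0$ be a maximal torus of $K$, with character group $X$ and Weyl group $W_0$. Let $\mathfrak a_0=\mathrm{Hom}(X,\mathbb Q)$, and let $\Psi_j$ be the set of nonzero weights of $T_0$ on $\mathfrak g_j$. If $\theta$ is inner, then $T_0$ is a maximal torus of $G$, $\theta$ is a coweight modulo $m$, and $\Psi_j$ consists of the roots $\alpha$ with $\alpha(\theta)=j$.

Let $\Lambda$ be the ring of rational numbers with denominator prime to $m$. Thus $\Lambda=\mathbb Z$ if $m=0$ and $\Lambda=\mathbb Q$ if $m=1$. Let $r\mapsto\bar r$ be the reduction $\Lambda\to\mathbb Z/m$.

A *flat* is a nonempty intersection $L\subset\mathfrak a_0$ of hyperplanes $\{\alpha=1\}$ with $\alpha\in\Psi_1$; we allow $L=\mathfrak a_0$. We set
$$R_L=\bigcup_{r\in\Lambda}\{\alpha\in\Psi_{\bar r};\ \alpha\text{ takes the constant value }r\text{ on }L\}.$$
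This is a reduced root system (see 3.1). Let $W_L$ be its Weyl group.

A *label* is a pair $(L,E)$, where $L$ is a flat and $E\in\mathcal T^p_{W_L}$ satisfies $\Sigma_E=W_L\cdot L$. Here $\Sigma_E$ is formed with respect to $(\mathfrak a_0,R_L)$. We define
$$\mathcal T^p_\theta=\{\text{labels}\}/W_0 .$$
This set is finite. Keeping the weights and replacing $p$ by $1$, we obtain a set $\mathcal T^1_\theta$.

## 2. The cocharacters of a nilpotent orbit

**2.1.** In this section $G$ may be any connected reductive group. We fix a maximal torus $T$ in a Borel subgroup $B$, and apply 1.1 to the space $\mathfrak a$ of rational cocharacters of $T$. Let $\mathfrak n=\bigoplus_{\alpha\in R^+}\mathfrak g_\alpha\subset\mathrm{Lie}\,B$ and $N=\dim\mathfrak n$. Let $\mathcal N$ be the nilpotent variety, $\mathcal B=G/B$, and $\mathcal B_x\subset\mathcal B$ the Springer fibre of $x\in\mathcal N$. For $v\in\mathfrak a$ put
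$$\mathfrak g(v)=\bigoplus_{\alpha(v)=1}\mathfrak g_\alpha .$$

An element $f\in A^d$ is a polynomial in Chern classes of line bundles on $\mathcal B$, so it can be integrated over a $d$-dimensional subvariety. We use the following facts from [L2, 2.3, 3.2(b)] and [HS]. In (b), $H^*(\mathcal B)$ has been identified as usual with the coinvariant algebra of $W$.

(a) The map $\mathcal O\mapsto E_{\mathcal O}$ is a bijection from the set of orbits in $\mathcal N$ to $\mathcal T^p_W$. If $x\in\mathcal O$ and $d=\dim\mathcal B_x$, then $\dim\mathcal O=2N-2d$.

(b) Let $N_x$ be the space of $f\in A^d$ with $\int_Cf=0$ for all $d$-dimensional components $C$ of $\mathcal B_x$. Then $N_x$ is $W$-stable and $A^d/N_x\cong E_{\mathcal O}$.

For any group $H$ we write $\tilde H=H\times\mathbb G_m$, and we denote the second projection by $\hbar$. Let $\tilde G$ act on $\mathfrak g$ by $(g,t)x=t^{-1}\mathrm{Ad}(g)x$. Stabilizers are taken reduced. Since $k^*$ has no nontrivial finite quotient, every orbit in $\mathcal N$ is conical, hence $\tilde G$-stable.

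**Theorem 2.2.** *Let $\mathcal O\subset\mathcal N$ be an orbit and let $E=E_{\mathcal O}$.*

*(a) For $v\in\mathfrak a$, the orbit $\mathcal O$ meets $\mathfrak g(v)$ if and only if $v\in\Sigma_E$.*

*(b) Choose $x\in\mathcal O$ so that $\tilde T$ contains a maximal torus $S$ of $\tilde G_x$. Let $L_x$ be the set of $v$ such that $(v,1)$ is a rational cocharacter of $S$. Then $L_x$ is an affine space of dimension $\dim S-1$, and $\Sigma_E=W\cdot L_x$.*

The proof is given in 2.6. By (b), $\mathcal O$ is distinguished exactly when $\Sigma_E$ is finite modulo central cocharacters, and then $\Sigma_E$ is a single $W$-orbit modulo these.

**2.3.** We use equivariant Chow groups with rational coefficients [EG]. Let $\pi:\tilde{\mathcal N}=G\times^B\mathfrak n\to\mathcal N$ be the Springer map. We have
$$CH^*_{\tilde G}(\tilde{\mathcal N})=CH^*_{\tilde T}(\mathfrak n)=\tilde A,$$
and the weights of $\tilde T$ on $\mathfrak n$ are the $\alpha-\hbar$ with $\alpha\in R^+$. For $f\in\tilde A^d$, the number $\int_Cf$ is computed after setting $\hbar=0$.

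For a closed $G$-stable subset $Z\subset\mathcal N$, let $\tilde I_Z\subset\tilde A$ be the image of $CH_*^{\tilde G}(\pi^{-1}Z)$. This homogeneous ideal is the kernel of restriction to $\pi^{-1}(\mathcal N-Z)$. We have $\tilde I_{Z\cup Z'}=\tilde I_Z+\tilde I_{Z'}$.

Let $\mathcal O,x,d$ be as in 2.1(a), and put $\partial\mathcal O=\bar{\mathcal O}-\mathcal O$. Then $\pi^{-1}\mathcal O$ has codimension $d$, and $\pi^{-1}\partial\mathcal O$ has codimension $>d$. Let $J_{\mathcal O}$ be the degree $d$ part of $\tilde I_{\bar{\mathcal O}}$. We have:

(a) *$\tilde I_{\bar{\mathcal O}}$ vanishes in degrees $<d$, $\tilde I_{\partial\mathcal O}$ vanishes in degrees $\le d$, and $J_{\mathcal O}\ne0$.*

The last assertion holds because, in the class of a cone of codimension $d$ in $\mathfrak n$, the coefficient of $(-\hbar)^d$ is the degree of the cone.

Let $\mathrm{St}=\tilde{\mathcal N}\times_{\mathcal N}\tilde{\mathcal N}$, with projections $p_1,p_2$. A class $z\in CH_*^{\tilde G}(\mathrm{St})$ acts on $\tilde A$ by $z(f)=p_{1*}(p_2^*f\cap z)$. Composition of these operators is given by convolution, as in [CG, 2.7]. They commute with restriction to open subsets of $\mathcal N$, so they preserve each $\tilde I_Z$. We show:

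(b) *The classes of dimension $2N$ give exactly the operators in $\mathbb Q[W]$. Every class gives an operator $f\mapsto\sum_w f_w\cdot(w*f)$ with $f_w\in\tilde A$.*

The variety $\mathrm{St}$ is stratified by vector bundles $\mathrm{St}_w$, of dimension $2N$, over the $G$-orbits in $\mathcal B\times\mathcal B$. So the classes $z_w$ of their closures span the part of dimension $2N$, and they generate $CH_*^{\tilde G}(\mathrm{St})$ over $p_1^*\tilde A$. Thus the operators $z_w$ span an algebra of dimension at most $|W|$, and $z_1$ is the identity.

Let $\alpha$ be simple, let $P$ be the corresponding minimal parabolic subgroup, and let $\mathfrak u$ be the Lie algebra of its unipotent radical. The divisor $G\times^B\mathfrak u\subset\tilde{\mathcal N}$ has class $\alpha-\hbar$. It is a $\mathbb P^1$-bundle over $G\times^P\mathfrak u$, whose fibre square is the closure of $\mathrm{St}_{s_\alpha}$. Hence $z_{s_\alpha}=\pm(\alpha-\hbar)\partial_\alpha$. So our algebra contains all the operators $w*$. These are linearly independent, as one sees at $\hbar=0$. This proves (b). In particular each $\tilde I_Z$ is $W$-stable.

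**Lemma 2.4.** *Let $f\in\tilde A^d$ satisfy $\int_Cf\ne0$ for some $d$-dimensional component $C$ of $\mathcal B_x$. For any $a\in CH_i^{\tilde G}(\pi^{-1}\bar{\mathcal O})$ there is a class $z$ of dimension $i+d$ on the part of $\mathrm{St}$ over $\bar{\mathcal O}$ such that $z(f)\equiv a$ modulo $\tilde I_{\partial\mathcal O}$.*

Let $\mathcal F=\pi^{-1}\mathcal O$ and $\mathcal C=\tilde G\cdot(\{x\}\times C)$. Since $\tilde G_xC$ is a finite union of components of $\mathcal B_x$, the set $\mathcal C$ is a closed subvariety of $\mathcal F$. The map $\mathcal C\to\mathcal O$ is proper. By generic flatness and homogeneity it is flat, of relative dimension $d$. The components of its fibres are $G$-translates of $C$, so they all have the same class in $\mathcal B$. Therefore the integral $c$ of $f$ over a scheme-theoretic fibre is a positive multiple of $\int_Cf$. In particular $c\neq 0$.

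Let $q:\mathcal F\times_{\mathcal O}\mathcal C\to\mathcal F$ be the projection. For any class $a'$ on $\mathcal F$ we have
$$q_*(p_2^*f\cap q^*a')=c\,a'.$$
Indeed, on a mixed space we may take for $a'$ the class of an irreducible subvariety. The left side is supported on that subvariety and has the same dimension, and its coefficient is the integral of $f$ over a fibre.

Now extend $c^{-1}q^*(a|_{\mathcal F})$ to a class $z$ on the part of $\mathrm{St}$ over $\bar{\mathcal O}$. Then $p_{1*}(p_2^*f\cap z)-a$ vanishes on $\mathcal F$, so it comes from $\pi^{-1}\partial\mathcal O$. The lemma follows.

**Proposition 2.5.** *Let $E=E_{\mathcal O}$.*

*(a) We have $b_E=d$, and the substitution $\hbar=1$ maps $J_{\mathcal O}$ onto $\tilde E$. Some $\int_C$ is nonzero on $J_{\mathcal O}$.*

*(b) We have $\tilde I_{\bar{\mathcal O}}=\tilde AJ_{\mathcal O}+\tilde I_{\partial\mathcal O}$.*

*(c) Every submodule of $\tilde A$ isomorphic to $E$ lies in $\tilde I_{\bar{\mathcal O}}$.*

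We prove (a) and (b). Let $E_1\subset\tilde A^d$ be any irreducible submodule on which some $\int_C$ is nonzero. By 2.1(b) there is one, and we can take it isomorphic to $E$. By 2.4 and 2.3(b),
$$\tilde I_{\bar{\mathcal O}}\subset\tilde AE_1+\tilde I_{\partial\mathcal O}.$$
In degree $d$ this gives $J_{\mathcal O}\subset E_1$. Since $J_{\mathcal O}$ is nonzero and $W$-stable, we have $J_{\mathcal O}=E_1$. This proves (b) and shows that $E_1$ is unique.

If $\hbar\tilde A^{d-1}$ contained a copy of $E$, the graph of an isomorphism from $E_1$ onto that copy would be a second choice of $E_1$. So $E$ does not occur in $A^{\le d-1}$, and (a) follows.

We prove (c). Apply 2.4 with $f\in J_{\mathcal O}$ and with a class $a$ whose image is a nonzero element of $J_{\mathcal O}$. The class $z$ has dimension $2N$, so it acts as an element of $\mathbb Q[W]$. This element does not kill $E$, since $z(f)\neq0$. It maps $\tilde A$ into $\tilde I_{\bar{\mathcal O}}$, since $z$ is supported over $\bar{\mathcal O}$. So every copy of $E$ has nonzero intersection with $\tilde I_{\bar{\mathcal O}}$, and is therefore contained in it.

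**2.6.** We now prove 2.2. Let $Z$ be the union of the orbits of dimension $<\dim\mathcal O$. By 2.5 and induction, the substitution $\hbar=1$ maps $\tilde I_Z$ onto $I_{>d}$.

Assume that $x\in\mathcal O\cap\mathfrak g(v)$. Choose $n>0$ such that $\gamma=(nv,n)$ is a cocharacter of $\tilde T$. It fixes $x$ and preserves each component of $\mathcal B_x$. Take $C$ as in 2.5(a), and let
$$\delta:\tilde A\to CH^*_{\mathbb G_m}(\mathrm{point})=\mathbb Q[u]$$
be $\gamma$-equivariant integration over $\{x\}\times C$. Since $x\notin Z$, the map $\delta$ kills $\tilde I_Z$. On $\tilde A^d$ it equals $\int_C$, so it does not kill $J_{\mathcal O}$. The classes $\hbar$ and $\phi\in A^W=CH^*_G(\mathrm{point})$ come from a point. Hence
$$\delta(\hbar f)=nu\,\delta(f),\qquad\delta(\phi f)=\phi(nuv)\,\delta(f).$$
Setting $u=1/n$, we obtain a linear form on $A=\tilde A/(\hbar-1)$ which kills $\mathfrak m_v+I_{>d}$ but not $\tilde E$. Thus $v\in\Sigma_E$.

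Assume next that $\mathcal O\cap\mathfrak g(v)=\emptyset$. The same then holds for each $v'\in Wv$. Let
$$e_{v'}=\prod_{\alpha\in R^+,\ \alpha(v')\ne1}(\alpha-\hbar).$$
This is the top Chern class of the $\tilde T$-equivariant bundle with fibre $\mathfrak n/(\mathfrak n\cap\mathfrak g(v'))$. The tautological section of this bundle has no zero on $\mathcal O\cap\mathfrak n$. So $e_{v'}$ kills $CH_*^{\tilde T}(\mathcal O\cap\mathfrak n)\cong CH_*^{\tilde G}(\pi^{-1}\mathcal O)$, and $e_{v'}J_{\mathcal O}\subset\tilde I_Z$.

Now set $\hbar=1$. The zero set of $\mathfrak m_v$ is $Wv$, and $e_{v'}(v')\ne0$. So $\mathfrak m_v$ and the $e_{v'}$ generate the unit ideal of $A$. Hence $\tilde E\subset\mathfrak m_v+I_{>d}$. This proves (a).

Since $\mathcal O$ is conical, $\hbar$ is nontrivial on $S$. So $L_x$ is nonempty, of dimension $\dim S-1$. If $v\in L_x$, then $x\in\mathfrak g(v)$. Conversely, suppose that $\mathcal O$ meets $\mathfrak g(v)$. By conjugacy of maximal tori in $\tilde G_x$, the rational cocharacter $(v,1)$ is $\tilde G$-conjugate to one of $S$, hence also $W$-conjugate to it. So (b) follows from (a).

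**Proposition 2.7.** *Let $M\supset T$ be a Levi subgroup and let $x\in\mathfrak l=\mathrm{Lie}\,M$ be nilpotent. Let $E\in\mathcal T^p_{W_M}$ correspond to $Mx$, and let $\mathcal O=Gx$. Among the members of $\mathcal T^p_W$ occurring in $\mathrm{Ind}_{W_M}^WE$ there is a unique one with largest $b$, and it is $E_{\mathcal O}$.*

Here we set $\hbar=0$. The ideal $\tilde I_Z$ becomes the image $I_Z$ of $CH^T_*(Z\cap\mathfrak n)$ in $A$. Define $I^M_{Z'}$ in the same way for $M$. Let $\epsilon$ be the product of the positive roots which are not roots of $M$. Push-forward and pull-back along $\mathfrak n\cap\mathfrak l\subset\mathfrak n$ give

(a) $\quad\epsilon I^M_{Z\cap\mathfrak l}\subset I_Z\subset I^M_{Z\cap\mathfrak l}$.

Choose $\zeta\in\mathfrak a$ on which exactly the roots of $M$ vanish. For $f\in A$, take the term of degree $b_E$ in the Taylor expansion of $f$ at $\zeta$, and let $\kappa(f)\in E$ be its image under 2.1(b) for $M$. The $W_M$-map $\kappa$ induces a $W$-map $\hat\kappa:A\to\mathrm{Ind}_{W_M}^WE$, which is surjective by the Chinese remainder theorem.

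By 2.5, the ideals $I^M_{Z'}$ are generated by homogeneous polynomials in the roots of $M$, so they are invariant under translation by $\zeta$. Hence $\kappa$ kills $I^M_{Z'}$ if $x\notin Z'$. By 2.3(a) and 2.5(a), on $I^M_{\overline{Mx}}$ the map $\kappa$ is nonzero and satisfies

(b) $\quad\kappa(\phi f)=\phi(\zeta)\kappa(f)$ for all $\phi\in A$.

Let $\mathcal O'$ be an orbit whose closure does not contain $x$. By (a), $\hat\kappa$ kills $I_{\overline{\mathcal O'}}$. By 2.5(c), $E_{\mathcal O'}$ does not occur in $\mathrm{Ind}_{W_M}^WE$. So any $E_{\mathcal O'}\ne E_{\mathcal O}$ which does occur has smaller $b$ than $E_{\mathcal O}$.

It remains to see that $E_{\mathcal O}$ occurs. The orbit $Mx$ is open in $\mathcal O\cap\mathfrak l$. Indeed, the latter is homeomorphic to the fixed locus of the torus $Z(M)^0$ in $G/G_x$, whose tangent space is the image of $\mathfrak l$. Thus $\bar{\mathcal O}\cap\mathfrak l=\overline{Mx}\cup Z'$ with $Z'$ closed, $M$-stable and $x\notin Z'$. By (a), $\kappa$ is nonzero on $I_{\bar{\mathcal O}}$ and satisfies (b) there. It kills $I_{\partial\mathcal O}$. By 2.5(b) it is therefore nonzero on the image of $J_{\mathcal O}\cong E_{\mathcal O}$. This completes the proof.

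## 3. A parametrization of the nilpotent $K$-orbits in $\mathfrak g_1$

**3.1.** We return to the setting of 0.1 and 1.3. We use the following fact [CGP, A.8.10, A.8.12]. If a diagonalizable group scheme $D$ acts on a connected reductive group $G$, then $(G^D)^0$ is smooth and reductive, with Lie algebra $\mathfrak g^D$.

Let $L$ be a flat. The pairs $(\alpha,\bar r)$, where $\alpha\in X$ takes a constant value $r\in\Lambda$ on $L$, form a subgroup of $X\oplus\mathbb Z/m$. Let $D_L\subset T_0\times\mu_m$ be its annihilator. It acts on $G$, and we put $H_L=(G^{D_L})^0$.

The Lie algebra $\mathfrak h_L$ of $H_L$ is the sum of the $\alpha$-weight spaces of $\mathfrak g_{\bar r}$ over these pairs. Its zero weight space is $\mathrm{Lie}\,T_0$. So $T_0$ is a maximal torus of $H_L$, with root system $R_L$. For $E\in\mathcal T^p_{W_L}$, let $\mathcal O_E\subset\mathfrak h_L$ be the corresponding nilpotent orbit.

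Let $S_L\subset\tilde T_0$ be the subtorus whose rational cocharacters are spanned by $L\times\{1\}$. Let $V_L\subset\mathfrak g_1$ be its fixed space, and let $K_L$ be the centralizer of $L$ in $K$. For any $v\in L$, comparison of weights shows:

(a) *$V_L=\mathfrak h_L(v)$, and $K_L$ is the centralizer of $v$ in $H_L$.*

**Theorem 3.2.** *(a) For any $\theta$ and $p$, the rule $(L,E)\mapsto K\cdot(\mathcal O_E\cap V_L)$ defines a bijection from $\mathcal T^p_\theta$ to the set of conical $K$-orbits in $\mathfrak g_1$.*

*(b) If $\theta$ is tame, or if $p$ is good for $G$, every nilpotent orbit in $\mathfrak g_1$ is conical. So $\mathcal T^p_\theta$ then parametrizes all nilpotent orbits.*

*(c) Let $G$ be simple and $p$ bad. For the grading by the height of roots modulo $p$, there are infinitely many nilpotent orbits in $\mathfrak g_1$.*

*(d) Let $(L,E)$ be a label such that $H_L$ is a Levi subgroup of $G$; this is automatic for $m\le1$. The $G$-orbit containing $\mathcal O_E\cap V_L$ corresponds to the member of $\mathcal T^p_W$ with largest $b$ in $\mathrm{Ind}_{W_L}^WE$.*

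The proof occupies 3.5–3.7. For $m=1$, part (d) gives an explicit bijection $\mathcal T^p_\theta\to\mathcal T^p_W$, under which (a) becomes Lusztig's theorem.

By the theorem, $\mathcal T^1_\theta$ parametrizes the nilpotent orbits of any complex grading with the same weights as $\theta$. Below, $\omega_i$ are the fundamental coweights in Bourbaki's numbering.

**Corollary 3.3.** *(a) There is a natural injection $\mathcal T^1_\theta\to\mathcal T^p_\theta$.*

*(b) Let $G$ be simple and $p\ne2$. This injection is bijective, except when $p=3$ and $\theta$ is conjugate to the reduction modulo $m$ of $\omega_2$ in type $G_2$, or of $\omega_4+\omega_8$ in type $E_8$. In those cases it misses exactly one element.*

**Corollary 3.4.** *The number of nilpotent $SL_9$-orbits on $\Lambda^3k^9$, including $0$, is $102$ if $p\ne2,3$, and $108$ if $p=2$. If $p=3$ there are infinitely many, of which exactly $103$ are conical.*

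The corollaries are proved in 3.8 and 3.9.

**3.5.** We prove 3.2(a). Call $x\in V_L$ *adapted* to $L$ if $S_L$ is a maximal torus of $\tilde K_x$. By 3.1(a), the centralizer of $S_L$ is $\tilde K_L$ both in $\tilde K$ and in $\tilde H_L$. So $x$ is adapted if and only if $S_L$ is a maximal torus of $(\tilde H_L)_x$.

Any $x\in V_L$ is nilpotent in $\mathfrak h_L$, so it lies in some $\mathcal O_E$. By 2.2(b) for $H_L$, it is adapted if and only if $\Sigma_E=W_L\cdot L$, that is, if and only if $(L,E)$ is a label. Conversely, for every label the set $\mathcal O_E\cap V_L$ is nonempty, by 2.2(a).

We show that this set is a single $K_L$-orbit. Let $x$ and $gx$ belong to it, with $g\in\tilde H_L$. By conjugacy of maximal tori in the stabilizer, we may assume that $g$ normalizes $S_L$. Then $g$ preserves $L\times\{1\}$. All points of $L$ give the same rational cocharacter of the adjoint group of $H_L$, so $g$ centralizes this cocharacter. Hence $g\in\tilde K_L=K_LS_L$, and $gx\in K_Lx$.

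Thus the labels correspond bijectively to the pairs $(L,K_Lx)$ with $x$ adapted to $L$. This correspondence is $W_0$-equivariant, because $\mathcal O\mapsto E_{\mathcal O}$ is compatible with isomorphisms [L2, 2.4]. For such a pair $Kx$ is conical, since $\hbar$ is nontrivial on $S_L$.

Conversely, let $Kx$ be conical. After conjugation, a maximal torus $S$ of $\tilde K_x$ lies in $\tilde T_0$, and $\hbar$ is nontrivial on it. Let $\Gamma$ be the set of $T_0$-weights occurring in $x$. By maximality, $S$ is the identity component of $\bigcap_{\alpha\in\Gamma}\ker(\alpha-\hbar)$. Hence $\Gamma\subset\Psi_1$, the set $L=\bigcap_{\alpha\in\Gamma}\{\alpha=1\}$ is a flat, and $S=S_L$. So $x$ is adapted to $L$.

Finally, let $x$ be adapted to $L$ and $gx$ be adapted to $L'$, with $g\in\tilde K$. We may assume that $gS_Lg^{-1}=S_{L'}$. Then $g\tilde T_0g^{-1}$ and $\tilde T_0$ are maximal tori of $\tilde K_{L'}$. So $g\in\tilde K_{L'}N_K(T_0)$, and the two pairs are $W_0$-conjugate. This proves 3.2(a).

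Suppose that $m\le1$. Then $R_L$ consists of all roots constant on $L$, so $H_L$ is a Levi subgroup. (For $m=0$, note that the coweight $\theta$ lies in every flat.) The rest of 3.2(d) is Proposition 2.7.

**3.6.** We prove 3.2(b). Let $Kx$ be nilpotent. Then $x$ is nilpotent in $\mathfrak g$.

Assume that $\theta$ is tame. Then $\mu_m$ is a smooth diagonalizable group, and it acts on $\tilde G_x$ through the first factor. The homomorphism $\hbar:\tilde G_x\to\mathbb G_m$ is invariant, and it is surjective by 2.1. A surjective homomorphism which is equivariant for such a group remains surjective on the identity components of the fixed point groups [B, 9.6]. So $\hbar(\tilde K_x)=\mathbb G_m$, and $Kx$ is conical.

Assume that $p$ is good. It suffices to show that there are finitely many nilpotent orbits. Let $G'\to G$ be obtained by replacing each factor $PGL_n$ by $GL_n$. The action of $\mathrm{Aut}(G)$ lifts to $G'$, hence so does $\theta$. Define $K'$ and $\mathfrak g'_j$ accordingly.

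By the Hilbert–Mumford criterion, $x$ lies in the sum of the positive weight spaces of a cocharacter of $K$. The map $\mathfrak g'\to\mathfrak g$ is a graded isomorphism on these spaces. So $x$ lifts to an element $x'\in\mathfrak g'_1$ which is nilpotent in $\mathfrak g'$.

Let $\mathcal O'=G'x'$. Orbit maps for $G'$ are separable [Ja, §2], so Richardson's tangent space argument applies:
$$T_{x'}(\mathcal O'\cap\mathfrak g'_1)\subset[\mathfrak g',x']\cap\mathfrak g'_1=[\mathfrak g'_0,x']\subset T_{x'}(K'x').$$
Thus each $K'$-orbit in $\mathcal O'\cap\mathfrak g'_1$ is open. Since there are finitely many $\mathcal O'$, the result follows.

**3.7.** We prove 3.2(c). Let $\mathfrak g^i$ be the sum of the root spaces of height $i$, and let $e$ be the sum of the simple root vectors $e_\alpha$. A bad prime is never an exponent of $W$, so $\dim\mathfrak g^p=\dim\mathfrak g^{p+1}$.

The element $e^{[p]}\in\mathfrak g^p$ commutes with $e$. We check that it is nonzero. For $p=2$ it has a component $[e_\alpha,e_\beta]\ne0$ for adjacent simple roots $\alpha,\beta$. For $p=3$ in types $G_2,F_4$ it has a component $[e_\alpha,[e_\alpha,e_\beta]]=\pm2e_{2\alpha+\beta}$, where $\alpha$ is short and $\beta$ is long. In the remaining cases one projects to a Levi subalgebra of type $A_p$.

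It follows that there is $y\in\mathfrak g^{p+1}$ with $y\notin[\mathfrak g^p,e]$. Put $x=e+y\in\mathfrak g_1$. The cocharacter $\rho=\sum\omega_i$ of $K$ contracts $x$ to $0$.

Suppose that $\mathrm{Ad}(g)x=tx$ with $g\in K$, $t\in k^*$. Since $x$ is regular nilpotent, $g$ lies in the standard Borel subgroup. Comparing terms of height $1$, we find $g=u\rho(t)$, where $u$ is a product of root elements whose heights are positive multiples of $p$. Comparing terms of height $p+1$, we find
$$(t-t^{p+1})\,y\in[\mathfrak g^p,e].$$
Hence $t^p=1$, so $t=1$. The nilpotent orbits $K\cdot tx$, $t\in k^*$, are therefore distinct. Theorem 3.2 is proved.

**3.8.** We prove 3.3. If $(L,E)$ is a label, then $\mathcal O_E$ is distinguished, by 2.2(b). For $p=1$, a flat $L$ carries at most one label. It carries one exactly when $L$ defines on $R_L$ the $\mathbb Z$-grading of a distinguished parabolic subgroup. This is the Bala–Carter theorem.

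Let $L$ be such a flat and let $p$ be arbitrary. We work in the adjoint group of $H_L$. Let $v$ be the image of $L$ and $P$ the corresponding parabolic subgroup. Let $x$ lie in the dense $P$-orbit of the nilradical of $\mathrm{Lie}\,P$ [Ja, 4.9]. This orbit is conical. So, after conjugating by $P$, we have $x\in\mathfrak h_L(v')$ for some $v'$.

The component $x_1$ of $x$ in $\mathfrak h_L(v)$ has a dense orbit under the Levi factor of $P$, which has the same dimension as $\mathfrak h_L(v)$. So its stabilizer there is finite. Since $v-v'$ fixes $x_1$, we get $v'=v$ and $x=x_1$. It follows that $x$ is adapted to $L$. Thus the Richardson orbit of $P$ defines a label on $L$. This proves (a).

Call a distinguished orbit *extra* if it is not the Richardson orbit of a distinguished parabolic subgroup. The labels missed by the injection are those for which $\mathcal O_E$ is extra.

By the classification [LS, Chs. 3, 13, 14], for $p\ne2$ the only extra orbits in simple types are $(\tilde A_1)_3$ in $G_2$ and $(A_7)_3$ in $E_8$, both with $p=3$. In [KST] their representatives are given as sums of root vectors. Solving $\alpha(v)=1$ for the roots that occur gives $v=(1,-1)$ and $v=(0,1,1,-1,1,0,0,1)$ in the basis $(\omega_i)$. So $\Sigma_E=Wv_0$, with $v_0=\omega_2$ and $v_0=\omega_4+\omega_8$ respectively. The first agrees with 1.2.

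Let $p=3$. The nonzero weights of $T_0$ on $\mathfrak g$ form the root system of $G$ or its folding by a diagram automorphism. That automorphism cannot have order $3$, because $\mu_m$ has no étale quotient of order $3$. So $R_L$ can have a component $G_2$ or $E_8$ only if $G$ itself has that type.

The missed labels then correspond to the points $v\in Wv_0$ congruent to $\theta$ modulo $m$. If there are any, they form one orbit under the stabilizer of $\theta$ in $W$. This stabilizer is $W_0$, since $G$ is simply connected. This proves (b).

**3.9.** We prove 3.4. Take $G$ of type $E_8$, $m=3$ and $\theta=\omega_2$. Then $K=SL_9/\mu_3$ and $\mathfrak g_1=\Lambda^3k^9$. By [VE], $|\mathcal T^1_\theta|=102$. This settles the case $p\ne2,3$.

Bourbaki's orthonormal coordinates identify the coweights modulo $3$ with $\mathbb F_3^8$. The coweight $\omega_2$ is conjugate to $(2,1,1,1,1,0,0,0)$. So $W\theta$ contains all vectors with exactly five nonzero entries. Any vector in $W\theta$ has square length $2$ modulo $3$, hence has $2$, $5$ or $8$ nonzero entries. Those with two are reductions of coroots and have centralizer of type $E_7$. Hence:

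(a) *A vector of $\mathbb F_3^8$ with a zero entry lies in $W\theta$ if and only if it has exactly five nonzero entries.*

Both $\omega_4+\omega_8=(0,0,1,1,1,1,2,6)$ and $\rho=(0,1,2,3,4,5,6,23)$ satisfy this condition. The case $p=3$ now follows from 3.3(b) and 3.2(c).

Let $p=2$. Types $A_n$, $D_4$, $D_5$, $E_6$ have no extra orbits. Those in types $D_6,D_7,E_7,E_8$ are listed below, in the notation of [LS, Chs. 5, 14]. They account for the difference $76-70$ between the numbers of nilpotent orbits in $E_8$ for $p=2$ and for $p=1$. The last column gives an affine space $L$ with $\Sigma_E=W_L\cdot L$. It is obtained as in 3.8 from the representatives in [KST], with $s,t$ free.

| Type | Orbit | $L$ |
|---|---|---|
| $D_6$ | $W_3(4)+W_2(2)$ | $(2,1,1,1,0,0,s,t)$ |
| $D_7$ | $W_4(5)+W_2(2)$ | $(3,2,1,1,1,0,0,t)$ |
| $E_7$ | $(A_6)_2$ | $\omega_1+\omega_4+\omega_7+(t-2)\omega_8=(0,0,1,1,1,2,t,t+7)$ |
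| $E_8$ | $(D_5A_2)_2$ | $\omega_5+\omega_8=(0,0,0,1,1,1,2,5)$ |
| $E_8$ | $(D_7(a_1))_2$ | $\omega_1+\omega_5+\omega_8=(0,0,0,1,1,1,2,7)$ |
| $E_8$ | $(D_7)_2$ | $\omega_1+\omega_4+\omega_7+\omega_8=(0,0,1,1,1,2,3,10)$ |

Let $(L,E)$ be a label with $\mathcal O_E$ extra. Then $R_L$ contains $D_6$, so the discriminant of its root lattice is a power of $2$. Let $R'$ be the set of all roots constant on $L$. Then $\mathbb ZR'/\mathbb ZR_L$ is a $2$-group. On the other hand, $R_L$ is cut out in $R'$ by the homomorphism $\alpha\mapsto\alpha(L)-\alpha(\theta)$ to the $3$-primary group $\mathbb Q/3\Lambda$. Hence $R_L=R'$ is a Levi subsystem, necessarily of type $D_6$, $D_7$, $E_7$ or $E_8$.

So the missed labels correspond to those $W$-translates of the six spaces in the table whose reduction modulo $3$ contains $\theta$. Each row therefore contributes the number of orbits of the stabilizer of $L$ on $(L\bmod3)\cap W\theta$. We compute this number by (a).

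For $D_6$, exactly one of $s,t$ must be nonzero, and the four solutions are conjugate under signed permutations of $s,t$. For $D_7$, the solutions $t=\pm1$ are conjugate under a sign change. In both cases a sign change can be compensated on a zero coordinate, so it comes from $W$. For $E_7$, the solutions $t=0,2$ are exchanged by the reflection in the highest root, which sends $t$ to $-t-7$. Each of the last three points has five nonzero entries modulo $3$.

Thus every row contributes one element, and $|\mathcal T^2_\theta|=102+6=108$. Since $\theta$ is tame, Corollary 3.4 follows from 3.2(b).
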